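\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\bmm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\partial}
\newcommand{\Gam}{\Gamma}
\newcommand{\ol}{\overline}

\begin{document}

\title[Subsonic Euler-Poisson flow with prescribed exit pressure]
{Subsonic Euler-Poisson flow with prescribed exit pressure: large data and nonuniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study subsonic potential flows of the steady Euler-Poisson system in a nozzle, with the electric potential given at both ends and the pressure given at the exit. This problem has so far been solved near one-dimensional flows. In every dimension, for arbitrary background charge and applied potential, we construct a family of flows whose maximal Mach number sweeps out $(0,1)$, and we prove that each of them is structurally stable. In two dimensions the exit profile may be arbitrary as well, and for nearly one-dimensional data the solution is unique among all outgoing subsonic flows. For large data global uniqueness is false: we give smooth three-dimensional data, with positive background charge, that admit two outgoing subsonic solutions. This answers a question of Bae, Duan and Xie.
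\end{abstract}

\maketitle

\section{Introduction and Main Results}
\subsection{Preliminary}
The steady isentropic motion of electrons against a fixed background charge $b$ is governed by the \emph{Euler-Poisson system}
\[
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p(\rho)=\rho\nabla\Phi,\qquad \Delta\Phi=\rho-b .
\]
Here $\rho$, $\bu$ and $\Phi$ are the density, the velocity and the electric potential. The pressure $p\in C^0([0,\infty))\cap C^3((0,\infty))$ satisfies $p(0)=0$, $p'>0$ and $p''\ge0$. Set
\[
c=\sqrt{p'(\rho)},\qquad M=\frac{|\bu|}{c},\qquad h(\rho)=\int_1^\rho\frac{p'(\varrho)}{\varrho}\,d\varrho,\qquad H=h+\frac{p'}2 .
\]
Both $h$ and $H$ increase strictly from $h(0+)$ to $\infty$.

Let $\Lambda\subset\R^{n-1}$, $n\ge2$, be a smooth bounded domain. The nozzle $\N=\Lambda\times(0,L)$ has entrance $\Gam_0=\ol\Lambda\times\{0\}$, exit $\Gam_L=\ol\Lambda\times\{L\}$, and wall $\Gam_w$ with normal $\mathbf n_w$. For potential flow $\bu=\nabla\vphi$ we consider
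\begin{gather}
\Div(\rho\nabla\vphi)=0,\quad \Delta\Phi=\rho-b,\quad h(\rho)=\Phi-\tfrac12|\nabla\vphi|^2\quad\text{in }\N,\label{EP}\\
\vphi=0\text{ on }\Gam_0,\quad \Phi=\Phi_{bd}\text{ on }\Gam_0\cup\Gam_L,\quad \der_{\mathbf n_w}\vphi=\der_{\mathbf n_w}\Phi=0\text{ on }\Gam_w.\label{BC}
\end{gather}
Fix $\alpha\in(0,1)$. Unless stated otherwise, we assume only that
\begin{equation}\label{data}
b\in L^\infty(\N),\quad \inf b>0,\qquad \Phi_{bd}\in C^\alpha(\Gam_0\cup\Gam_L),\quad \min\Phi_{bd}>h(0+).
\end{equation}

\begin{definition}
A \emph{subsonic flow} is a weak solution $(\vphi,\Phi)\in C^{1,\alpha}(\ol\N)\times C^\alpha(\ol\N)$ of \eqref{EP}--\eqref{BC} with $\rho>0$ and $M<1$ in $\ol\N$. It is \emph{outgoing} if $\der_n\vphi>0$ on $\Gam_L$.
\end{definition}

\begin{problem}\label{P}
Given $b$, $\Phi_{bd}$ and $p_{ex}$, find a subsonic flow with $p(\rho)=p_{ex}$ on $\Gam_L$.
\end{problem}

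Write $p_{ex}=p(\rho_{ex})$. The exit condition then prescribes the \emph{exit speed}:
\begin{equation}\label{speed}
|\nabla\vphi|=q:=\sqrt{2(\Phi_{bd}-h(\rho_{ex}))}\quad\text{on }\Gam_L .
\end{equation}
Since $(-\vphi,\Phi)$ is a solution whenever $(\vphi,\Phi)$ is, uniqueness is considered among outgoing flows.

Bae, Duan and Xie \cite{BDX} solved Problem \ref{P} for data close to those of a one-dimensional flow with constant $b$, and proved uniqueness near that flow. The extensions to flows with vorticity and to other nozzles \cite{BDX14,BW,XZ} are also perturbative. The earlier multidimensional results \cite{DM,Mark}, for other boundary conditions, need a small current or a small parameter. In contrast, potential flows of the Euler system are known to exist until they become sonic \cite{Bers,DXY}.

Recently the same authors \cite{BDX26} proved global uniqueness for $n=2,3$ when \eqref{speed} is replaced by linear boundary conditions, provided that $(\rho p''/p')'\le0$. They asked whether global uniqueness holds when the pressure is prescribed, or whether several subsonic solutions can occur. We address both this question and existence for large data.

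\subsection{Main theorems}
The first theorem removes the smallness conditions on $b$ and $\Phi_{bd}$ in every dimension.

\begin{theorem}\label{T1}
Let $n\ge2$.
\begin{itemize}
\item[(a)] Fix any $b$ and $\Phi_{bd}$ satisfying \eqref{data}. For each constant $V$ there is at most one subsonic flow with $\vphi=V$ on $\Gam_L$. There is $V_c\in(0,\infty)$ such that this flow exists, is outgoing and depends continuously on $V$ for $0<V<V_c$. Moreover, $\max M\to0$ as $V\downarrow0$ and $\max M\to1$ as $V\uparrow V_c$.
\item[(b)] Let $(\bar\vphi,\bar\Phi)$ be any subsonic flow with $\bar\vphi$ equal to a positive constant on $\Gam_L$, and let $(\bar b,\bar\Phi_{bd},\bar p_{ex})$ be its data. There are $\bar\sigma,r_0,C>0$ such that if
\[
\sigma:=\|b-\bar b\|_{L^\infty}+\|\Phi_{bd}-\bar\Phi_{bd}\|_{C^\alpha}+\|p_{ex}-\bar p_{ex}\|_{C^\alpha}\le\bar\sigma,
\]
then Problem \ref{P} has an outgoing solution with
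\[
\|\vphi-\bar\vphi\|_{C^{1,\alpha}}+\|\Phi-\bar\Phi\|_{C^\alpha}\le C\sigma .
\]
No other outgoing solution satisfies $\|\Phi-\bar\Phi\|_{L^1}\le r_0$.
\end{itemize}
\end{theorem}

The backgrounds of \cite{BDX} are special cases of (b). No compatibility condition is needed, and the uniqueness class does not require the velocity to be close to $\nabla\bar\vphi$. For the smoother data of \cite[Theorem 1]{BDX}, the solution is the one constructed there.

In two dimensions the exit data may also be large.

\begin{theorem}\label{T2}
Let $n=2$, and let $\Phi_{bd}$ and $q>0$ be Lipschitz.
\begin{itemize}
\item[(a)] For each $M_*\in(0,1)$ there is $t_*>0$ with the following property. For every $t\in(0,t_*]$, Problem \ref{P} with exit speed $tq$ has a solution with $0<M\le M_*$. For $t=t_*$ it has one with $\max M=M_*$.
\item[(b)] Let $b\in C^\alpha(\ol\N)$, let $\Phi_{bd}$ equal a constant $\Phi_{en}$ on $\Gam_0$, and set $\rho_*=\min\{\min b,\min\rho_{ex}\}$. If
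\begin{equation}\label{explicit}
\max_{\Gam_L}\Phi_{bd}+\frac{L^2}{2}(\max b-\rho_*)<\Phi_{en}<H(\rho_*),
\end{equation}
then Problem \ref{P} has a solution with $\rho\ge\rho_*$.
\item[(c)] Let $(\bar\vphi,\bar\Phi)$ be an outgoing subsonic flow depending only on $x_2$. Suppose that $\der_1\Phi_{bd}$ and $\der_1p_{ex}$ vanish at the corners, and that
\begin{equation}\label{small}
\|b-\bar b\|_{L^\infty}+\|\Phi_{bd}-\bar\Phi_{bd}\|_{C^{2,\alpha}}+\|p_{ex}-\bar p_{ex}\|_{C^{1,\alpha}}\le\sigma .
\end{equation}
If $\sigma$ is small, then Problem \ref{P} has exactly one outgoing solution.
\end{itemize}
\end{theorem}

Condition \eqref{explicit} involves no derivatives of the data. Its upper bound cannot be raised: if $b=\rho_{ex}$ is constant and $\Phi_{bd}\ge H(b)$ on $\Gam_L$, then the exit state is not subsonic. The solutions in (a) and (b) are not claimed to be outgoing.

One would like to drop the smallness assumption in (c) and obtain global uniqueness for all data. Our last theorem shows that this statement is false in general.

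\begin{theorem}\label{T3}
Let $n=3$, $p(\rho)=\rho$ and $L=1$. There are a smooth convex $\Lambda$ and smooth data $b>0$, $\Phi_{bd}$, $p_{ex}$ for which Problem \ref{P} has two distinct solutions, both with $\der_n\vphi>0$ throughout $\ol\N$. The same holds for $n=2$ if $b$ is allowed to change sign.
\end{theorem}

Thus the question of \cite{BDX26} has a negative answer in general, and a positive one for nearly one-dimensional data in the plane. We do not decide uniqueness for $n=2$ with $b>0$ and large data, and we do not prove the analogue of Theorem \ref{T2} for $n\ge3$.

Section \ref{S2} contains a priori estimates and treats the equation for $\vphi$ with $\Phi$ frozen. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Linearized boundary value problem and a priori estimates}\label{S2}

Even reflection across $\Gam_w$, in Fermi coordinates of $\der\Lambda$, turns $\N$ into $\tilde\Lambda\times(0,L)$. Here $\tilde\Lambda$ is a closed manifold with a Lipschitz metric, and a flat circle if $n=2$. The reflection preserves the regularity of $C^{1,\alpha}$ functions with zero normal derivative and of $C^\alpha$ vector fields tangent to $\Gam_w$. All standard elliptic estimates are applied on this doubled domain, which has no edges.

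We understand $-\Delta$ with zero Dirichlet data on $\Gam_0\cup\Gam_L$ and zero Neumann data on $\Gam_w$. Let $\Phi^h\in C^\alpha(\ol\N)$ be the harmonic function satisfying the conditions on $\Phi$ in \eqref{BC}. Primes denote the first $n-1$ components. Set
\[
\bmm=\rho\bu,\qquad a=\rho\,(I-c^{-2}\bu\otimes\bu).
\]
A variation $(\psi,\Psi)$ of $(\vphi,\Phi)$ produces
\begin{equation}\label{lin}
\dot\rho=\rho c^{-2}(\Psi-\bu\cdot\nabla\psi),\qquad \dot\bmm=a\nabla\psi+\rho c^{-2}\Psi\bu .
\end{equation}

\begin{lemma}\label{bounds}
Every subsonic flow satisfies
\[
\Phi_-:=\min\{\min\Phi_{bd},h(\inf b)\}\le\Phi\le\max\{\max\Phi_{bd},H(\sup b)\}=:\Phi_+ .
\]
Consequently $\rho$, $1/\rho$, $|\bu|$ and $\|\Phi-\Phi^h\|_{W^{2,r}}$, $r<\infty$, are bounded in terms of the data.
\end{lemma}
\begin{proof}
A subsonic state satisfies $h(\rho)\le\Phi<H(\rho)$. Hence $\Delta\Phi>0$ where $\Phi>\Phi_+$, and $\Delta\Phi<0$ where $\Phi<\Phi_-$. The maximum principle gives the bounds on $\Phi$. Then $H^{-1}(\Phi_-)\le\rho\le h^{-1}(\Phi_+)$ and $|\bu|\le c$.
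\end{proof}

The next inequality replaces the convexity argument of \cite{BDX26}. It needs no further condition on $p$.

\begin{lemma}\label{mono}
If $|\bu_i|\le c(\rho_i)$ and $\Phi_i=h(\rho_i)+\frac12|\bu_i|^2$ for $i=1,2$, then
\[
Q:=(\bmm_1-\bmm_2)\cdot(\bu_1-\bu_2)+(\rho_1-\rho_2)(\Phi_1-\Phi_2)\ge\frac{|\bmm_1-\bmm_2|^2}{\max\{\rho_1,\rho_2\}} .
\]
\end{lemma}
\begin{proof}
Assume $d=\rho_1-\rho_2\ge0$, and put $\mathbf v=\bu_1-\bu_2$. Then $\bmm_1-\bmm_2=\rho_1\mathbf v+d\bu_2$ and
\[
Q=(\rho_1+\tfrac d2)|\mathbf v|^2+2d\,\bu_2\cdot\mathbf v+d\,(h(\rho_1)-h(\rho_2)).
\]
Since $h(\rho_1)-h(\rho_2)\ge p'(\rho_2)d/\rho_1\ge|\bu_2|^2d/\rho_1$, we get $Q\ge|\rho_1\mathbf v+d\bu_2|^2/\rho_1$.
\end{proof}

Now freeze $\Phi$. The maximum principle argument below is familiar from the Backus problem \cite{Backus} and from potential flow \cite{LY}.

\begin{lemma}\label{frozen}
Given $\Phi\in C^\alpha(\ol\N)$, consider the first and third equations of \eqref{EP}, the conditions on $\vphi$ in \eqref{BC}, and one of the exit conditions
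\[
\mathrm{(V)}\quad\vphi=V,\qquad\qquad\mathrm{(Q)}\quad|\nabla\vphi|=q,\ \ \der_n\vphi>0 .
\]
There is at most one subsonic solution $\vphi\in C^{1,\alpha}(\ol\N)$. The set of $(\Phi,V)$, or of $(\Phi,q)\in C^\alpha\times C^\alpha$, for which it exists is open, and $\vphi$ is a $C^1$ function on this set.
\end{lemma}
\begin{proof}
Let $v\not\equiv0$ be a $C^1$ solution of $\Div(\tilde a\nabla v)=0$ on the doubled domain, with $\tilde a$ elliptic and H\"older continuous, and let $v=0$ on $\Gam_0$. We use the strong maximum principle and the Hopf lemma, which holds for such coefficients \cite{Sabina}. They give
\begin{equation}\label{hopf}
v\ne0,\quad\nabla'v=0,\quad\der_nv\ne0\quad\text{at some point of }\Gam_L .
\end{equation}
For fixed $\Phi$ the subsonic velocities form a ball, so the difference of two solutions solves an equation of this kind. Under (V), \eqref{hopf} is impossible. Under (Q) it is also impossible, because $\nabla'\vphi$ determines $\der_n\vphi$. This proves uniqueness.

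The linearized problem is $\Div(a\nabla v)=\Div\mathbf F$, with $v$ or $\bu\cdot\nabla v$ prescribed on $\Gam_L$. Here $\mathbf F\in C^\alpha$ is tangent to $\Gam_w$. By \eqref{hopf} it has no kernel. The same is true along the linear homotopy to the Laplacian with $v$ or $\der_nv$ prescribed. The $C^{1,\alpha}$ Schauder estimate \cite{ADN} and the method of continuity show that it is uniquely solvable. The implicit function theorem completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\emph{Step 1.} Let $\rho[\Phi]$ be the density of the solution in Lemma \ref{frozen}. The full problem is equivalent to
\[
\mathcal F(\Phi):=\Phi-\Phi^h-(-\Delta)^{-1}(b-\rho[\Phi])=0\quad\text{in }C^\alpha(\ol\N),
\]
and $D\mathcal F$ is a compact perturbation of the identity. Consider a flow with $\vphi$ constant on $\Gam_L$. If the constant is positive, the flow is outgoing by the Hopf lemma. We claim that $D\mathcal F$ is invertible at such a flow under (V), and also under (Q) when the constant is positive.

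Let $\Psi$ lie in the kernel, and let $\psi$ be the corresponding variation of $\vphi$. Then $\Div\dot\bmm=0$, $\Delta\Psi=\dot\rho$, and $\Psi=0$ on $\Gam_0\cup\Gam_L$. Under (V) we have $\psi=0$ on $\Gam_L$. Under (Q) we have $\der_n\psi=0$ on $\Gam_L$, because $\bu$ is normal to the exit, and so $\dot m_n=0$ there. Test the two equations with $\psi$ and $\Psi$. The mixed terms in \eqref{lin} cancel, as observed in \cite{BDX}, and we obtain
\[
\int_\N a\nabla\psi\cdot\nabla\psi+|\nabla\Psi|^2+\rho c^{-2}\Psi^2=0 .
\]
This proves the claim.

\emph{Step 2: proof of (b).} Existence and the estimate follow from Step 1 and the implicit function theorem. Let $(\vphi,\Phi)$ be any outgoing solution with $\|\Phi-\bar\Phi\|_{L^1}\le r_0$. By Lemma \ref{bounds}, $(\Phi-\Phi^h)-(\bar\Phi-\bar\Phi^h)$ is bounded in $C^1$. By interpolation, $\Phi-\bar\Phi$ is small in $C^\alpha$ when $r_0$ and $\bar\sigma$ are small. Lemma \ref{frozen} then gives $\rho=\rho[\Phi]$. Hence $\Phi$ is the locally unique zero of $\mathcal F$.

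\emph{Step 3: proof of (a).} For two flows with the same $V$, testing with their difference gives $\int_\N Q+|\nabla(\Phi_1-\Phi_2)|^2=0$. By Lemma \ref{mono}, $\Phi_1=\Phi_2$ and $\bmm_1=\bmm_2$. The Poisson equation gives $\rho_1=\rho_2$, so the flows coincide.

For $V=0$ take $\vphi=0$. The equation $\Delta\Phi=h^{-1}(\Phi)-b$ is solvable because $\Phi_-$ and $\Phi_+$ are sub- and supersolutions. By Step 1, the set of $V$ admitting a subsonic flow is open, and the flow depends continuously on $V$. This set is bounded, since $|V|\le L\max|\bu|$. Let $V_c$ be the right endpoint of its component containing $0$.

Suppose that $M\le M_*<1$ along a sequence $V\uparrow V_c$. Reflect $\vphi$ oddly and $\Phi$ evenly across both ends, subtracting $V$ at the exit, and modify $\rho$ at Mach numbers above $M_*$. Then $\vphi$ solves a uniformly elliptic equation $\Div\mathbf A(x,\nabla\vphi)=0$ with $\mathbf A$ uniformly $C^\alpha$ in $x$. The interior estimate for such equations \cite{GG} bounds $\vphi$ in $C^{1,\beta}$ for some $\beta>0$. On a ball of radius $r$ the equation becomes $\Div(a_0\nabla\vphi)=\Div\mathbf F$, with $a_0$ constant and $[\mathbf F]_\alpha\le Cr^\beta[\nabla\vphi]_\alpha+C$. For small $r$ the Schauder estimate therefore bounds $\vphi$ in $C^{1,\alpha}$. A subsequence converges to a subsonic flow with $V=V_c$, contrary to the definition of $V_c$. \qed

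\section{Two dimensional flow: proof of Theorem \ref{T2}}\label{S4}

\subsection{Existence up to the sonic state}
Write $\bu=te^\ell\be$ with $\be=(\sin\theta,\cos\theta)$. For $t>0$, the equations $\operatorname{curl}\bu=0$ and $\Div(\rho\bu)=0$ are equivalent to
\begin{equation}\label{CR}
(\der_2\theta,-\der_1\theta)=(I-M^2\be\otimes\be)\nabla\ell+c^{-2}(\be\cdot\nabla\Phi)\be .
\end{equation}
To see this, take components along $\be^\perp$ and $\be$, and use $c^2\nabla\log\rho=\nabla\Phi-|\bu|^2\nabla\ell$. We impose $\theta=0$ on $\Gam_0\cup\Gam_w$ and $\ell=\log q$ on $\Gam_L$.

\begin{proof}[Proof of (a)]
Let $s_*(z)$ be the speed at which the Mach number is $M_*$ when $\Phi=z$. Given $t\ge0$ and $(\ell,\theta,\Phi)\in C(\ol\N)^3$, set
\[
z=\max\{\Phi_-,\min\{\Phi,\Phi_+\}\},\qquad s=\min\{te^\ell,s_*(z)\},
\]
and define $\rho=h^{-1}(z-s^2/2)$ and $M=s/c(\rho)\le M_*$. Put $\hat\Phi=\Phi^h+(-\Delta)^{-1}(b-\rho)$.

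Let $\mathbf J$ be the right-hand side of \eqref{CR} with these coefficients and with $(\ell,\Phi)$ replaced by $(\hat\ell,\hat\Phi)$. Determine $\hat\ell$ from $\Div\mathbf J=0$, with zero normal flux on $\Gam_0\cup\Gam_w$ and $\hat\ell=\log q$ on $\Gam_L$. As $\Gam_0\cup\Gam_w$ is connected, $\mathbf J=(\der_2\hat\theta,-\der_1\hat\theta)$ for a unique $\hat\theta$ vanishing there. Meyers' estimate \cite{Meyers} bounds $(\hat\ell,\hat\theta,\hat\Phi)$ in $W^{1,r}$ for some $r>2$, independently of $(t,\ell,\theta,\Phi)$.

We have thus defined a continuous map into $C(\ol\N)^3$ with relatively compact range. By the Leray--Schauder theorem \cite{LS}, for every $t_1>0$ there is a continuum $\mathcal C$ of fixed points joining $t=0$ to $t=t_1$. The proof of Lemma \ref{bounds} shows that $z=\Phi$ on $\mathcal C$.

The function $\mu=\max_{\ol\N}te^\ell/s_*(\Phi)$ is continuous on $\mathcal C$ and vanishes at $t=0$. By the exit condition, it exceeds $1$ at $t=t_1$ if $t_1$ is large. Hence a subcontinuum of $\mathcal C\cap\{\mu\le1\}$ joins $t=0$ to a point with $\mu=1$. Let $t_*$ be the value of $t$ at that point. On this subcontinuum the truncation is inactive. The coefficients are continuous, so $\ell,\theta\in W^{1,r}$ for all $r<\infty$. For $t>0$, $\bu$ is therefore the gradient of a solution $\vphi\in C^{1,\alpha}(\ol\N)$.
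\end{proof}

\begin{proof}[Proof of (b)]
By \eqref{explicit} we can choose $M_*<1$ with $M_*^2p'(\rho_*)>2(\Phi_{en}-h(\rho_*))$. Take a subcontinuum of $\mathcal C\cap\{\mu\le1,\ t\le1\}$ joining $t=0$ to $\{\mu=1\}\cup\{t=1\}$. We claim that $\rho\ge\rho_*$ along it. For $t=0$ this follows from $\Phi\ge\Phi_-$. By connectedness, it suffices to show that $\rho\ge\rho_*-\eps$ implies $\rho\ge\rho_*$, for some fixed $\eps>0$.

If $\eps$ is small, \eqref{explicit} and the maximum principle give
\[
\Phi\le\Phi_{en}-\tfrac12(\max b-\rho_*+\eps)x_2^2 .
\]
Thus $\Phi\le\Phi_{en}$ in $\N$ and $\der_2\Phi\le0$ on $\Gam_0$. Away from the exit, $\Phi\in C^{2,\alpha}$ and $\vphi\in C^{3,\alpha}$. Since $\Delta\vphi=-c^{-2}\bu\cdot\nabla h$, the function $h=h(\rho)$ satisfies the elliptic equation
\[
\Delta h-\bu\cdot\nabla(c^{-2}\bu\cdot\nabla h)=\rho-b-|D^2\vphi|^2 .
\]
Suppose that $\min\rho<\rho_*$. The right-hand side is negative near a minimum point, so no such point is interior to the doubled domain. None lies on $\Gam_L$, where $\rho\ge\rho_{ex}$. On $\Gam_0$ we have $u_1=0$, hence $\der_2(\rho u_2)=0$, and so $(1-M^2)\der_2h=\der_2\Phi\le0$. This contradicts the Hopf lemma, and the claim follows.

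Now $|\bu|^2\le2(\Phi_{en}-h(\rho_*))$ and $c^2\ge p'(\rho_*)$, so $M<M_*$. The subcontinuum therefore reaches $t=1$.
\end{proof}

\subsection{Global uniqueness for nearly one-dimensional data}
\begin{proof}[Proof of (c)]
By Theorem \ref{T1}(b), it suffices to show that $\Phi\to\bar\Phi$ along any sequence of outgoing solutions with $\sigma\to0$. We regard the solutions as periodic in $x_1$. Difference quotients in $x_1$ and the Schauder estimate give $\der_1\vphi\in C^{1,\alpha}$, and then $\vphi\in C^2(\ol\N)$ by the equation. Only the bounds of Lemma \ref{bounds} will be used quantitatively.

\emph{Step 1.} On $\Gam_L$ write $\bu=q(\sin\theta,\cos\theta)$ with $|\theta|<\pi/2$, and let $F(\theta)=\int_0^\theta\sin^2$. Testing $\Div\der_1\bmm=0$ with $\der_1\vphi$ gives
\[
\int_\N\der_1\bmm\cdot\der_1\bu=\int_{\Gam_L}u_1\der_1m_2=\int_{\Gam_L}q\sin\theta\cos\theta\,\der_1(\rho q)+F(\theta)\,\der_1(\rho q^2)=O(\sigma).
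\]
Put $\Psi=\Phi-\Phi^h$. Since $\der_{11}\Phi^h=O(\sigma)$ and $\bar b=\bar b(x_2)$,
\[
\int_\N\der_1\rho\,\der_1\Phi=-\int_\N(\Delta\Psi+\bar b)\,\der_{11}\Psi+O(\sigma)=-\int_\N|\nabla\der_1\Psi|^2+O(\sigma).
\]
We also have the pointwise identity
\[
\der_1\bmm\cdot\der_1\bu+\der_1\rho\,\der_1\Phi=\rho^{-1}\bigl(|\der_1\bmm|^2+(c^2-|\bu|^2)(\der_1\rho)^2\bigr).
\]
Hence $\|\der_1\bmm\|_{L^2}^2+\|\nabla\der_1\Psi\|_{L^2}^2\le C\sigma$.

\emph{Step 2.} Pass to a subsequence. Then $\Phi\to\Phi_\infty(x_2)$ in $C^1$. Because $m_1=0$ on $\Gam_w$, we have $m_1\to0$ in $L^2$. Because $\der_2m_2=-\der_1m_1$, $m_2$ converges in $H^1$ to a constant $J$. The exit condition gives $0\le J\le\bar J:=\bar\rho\bar u_2$. On states with $M\le1$, the density is a continuous function of $(\Phi,\bmm)$. So $\rho$ converges almost everywhere to a continuous function $\rho_\infty(x_2)$ with $\rho_\infty c(\rho_\infty)\ge J$.

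The momentum equation gives
\[
\frac{d}{dx_2}\int_\Lambda\Bigl(\frac{m_2^2}{\rho}+p(\rho)\Bigr)dx_1=\int_\Lambda\rho\,\der_2\Phi\,dx_1=O(1).
\]
Thus the integral on the left converges uniformly in $x_2$. At $x_2=L$ this shows that $\varrho\mapsto J^2/\varrho+p(\varrho)$ takes the same value at $\rho_\infty(L)$ and at $\bar\rho(L)$. This function is strictly increasing on $\{\varrho\,c(\varrho)\ge J\}$, which contains both points. Hence $\rho_\infty(L)=\bar\rho(L)$, and the last equation of \eqref{EP} yields $J=\bar J$.

Lemma \ref{mono} now gives $(\rho_\infty-\bar\rho)(\Phi_\infty-\bar\Phi)\ge0$. Since $(\Phi_\infty-\bar\Phi)''=\rho_\infty-\bar\rho$ with zero boundary values, $\Phi_\infty=\bar\Phi$.
\end{proof}

\section{Nonuniqueness: proof of Theorem \ref{T3}}\label{S5}

In this section $p(\rho)=\rho$, $L=1$ and $n\in\{2,3\}$. Thus $c=1$ and $h=\log\rho$.

\subsection{Reduction to an eigenvalue problem}
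A \emph{base flow} is a pair $(\rho,\vphi)$, smooth in $\ol\N$, such that
\[
\rho>0,\quad\Div(\rho\bu)=0,\quad u_n>0,\quad|\bu|<1,\quad\vphi|_{\Gam_0}=0,
\]
and such that $\vphi$, $\rho$, $|\bu|^2$ have zero normal derivative on $\Gam_w$. Set $\Phi=\log\rho+\frac12|\bu|^2$. For each $\eps>0$, $(\vphi,\Phi+\log\eps)$ is an outgoing subsonic flow with density $\eps\rho$ and background charge
\begin{equation}\label{beps}
b=\eps\rho-\Delta\Phi .
\end{equation}

Let $\beta=\rho\bu'/u_n$ on $\Gam_L$. Given $\Psi\in L^2(\N)$, let $\psi\in H^1$ vanish on $\Gam_0$ and satisfy
\begin{equation}\label{weak}
\int_\N(a\nabla\psi+\Psi\bmm)\cdot\nabla\zeta+\int_{\Gam_L}(\beta\cdot\nabla'\psi)\zeta=0
\end{equation}
for all $\zeta\in H^1$ vanishing on $\Gam_0$. When $\Psi=0$ on $\Gam_L$, this is the linearization of problem (Q).

As $\beta$ is tangent to $\der\Lambda$, the boundary term is bounded on $H^{1/2}\times H^{1/2}$. For $\zeta=\psi$ it equals $-\frac12\int(\Div'\beta)\psi^2$. So \eqref{weak} is a Fredholm problem of index zero. Its range is dense by the proof of Lemma \ref{frozen}, so it is uniquely solvable. Define
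\[
T\Psi=\bmm\cdot\nabla\psi,\qquad K=(-\Delta+\rho)^{-1}T .
\]
We say that a real compact operator has \emph{property} (P) if it has exactly one eigenvalue in $\{|\lambda|\ge1\}$, counted with algebraic multiplicity, and this eigenvalue is greater than $1$. Property (P) is stable under small perturbations in norm, and it passes from $AB$ to $BA$.

\begin{lemma}\label{index}
If $K$ has property (P), then for some $\eps\in(0,1]$ the data of $(\vphi,\Phi+\log\eps)$ admit a second solution of Problem \ref{P}, with $\der_n\vphi>0$ in $\ol\N$.
\end{lemma}
\begin{proof}
Let $X$ be the space of $C^\alpha$ functions vanishing on $\Gam_0\cup\Gam_L$. For small $\Psi\in X$, Lemma \ref{frozen} solves (Q) with potential $\Phi+\Psi$ and the same exit speed. Call the resulting density $\rho_\Psi$. Adding $\log\eps$ to the potential multiplies the density by $\eps$ and leaves the velocity unchanged. Hence we get a solution with the required data exactly when $\Delta\Psi=\eps(\rho_\Psi-\rho)$, that is,
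\[
\Psi=\eps(-\Delta+\eps\rho)^{-1}(\rho\Psi+\rho-\rho_\Psi).
\]
The right-hand side is a compact map on $X$ fixing $0$. It vanishes for $\eps=0$, and for $\eps=1$ its derivative at $0$ is $K$. Generalized eigenfunctions of $K$ lie in $H^2\subset C^{1/2}$, and hence in $X$ by elliptic regularity. So the Leray--Schauder index of $0$ is $+1$ at $\eps=0$ and $-1$ at $\eps=1$. By homotopy invariance, every small ball contains a nonzero fixed point for some $\eps\in(0,1]$.
\end{proof}

\subsection{A planar base flow}
Let $\Omega=(0,3)\times(0,1)$, with coordinates $(x,z)$. Let $G$ be either $(-\Delta)^{-1}$ or $\frac12(-\Delta)^{-1/2}$ on $\Omega$, and put $R_\rho=(G^{-1}+\rho)^{-1}$. The second choice of $G$ is needed for $n=3$.

We use the following fact repeatedly. If $R_{\rho_j}\to R_\rho$ in norm and $T_j\to T$ in the weak operator topology, then $R_{\rho_j}^{1/2}T_jR_{\rho_j}^{1/2}$ converges in norm, by compactness. Hence (P) for $R_\rho T$ implies (P) for $R_{\rho_j}T_j$ for large $j$. The first hypothesis holds when $\rho_j\to\rho$ boundedly almost everywhere.

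\begin{proposition}\label{planar}
For either choice of $G$, there is a base flow in $\Omega$ for which $R_\rho T$ has property (P). It is independent of $x$ near the walls, and $\vphi\le\frac12$ on the exit.
\end{proposition}

The flow consists of two channels $S=\{x<1\}$ and $D=\{x>2\}$, separated by a region of low density. The entrance of $D$ is almost sonic, so a perturbation sends almost no net current through $D$. The current in $S$ creates an electric field that drives a circulating current in $D$. A thin layer at the exit makes the pressure condition respond mainly to the backward part of this current. Layers of high conductivity are a classical source of effective boundary conditions \cite{PS}.

\begin{proof}
\emph{Step 1: a model problem.} Fix a smooth $\vartheta(x)\in[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,3]$. Fix a smooth $k(z)$ with
\[
k(0)=0,\quad k'(0)=\tfrac12,\quad|k'|<\tfrac12\text{ for }z>0,\quad k=0\text{ for }z\ge\tfrac14 .
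\]
For $\eta\in(0,1)$ put
\[
\vphi^0=\tfrac z2+(1-\eta)\vartheta(x)k(z),\qquad U=\tfrac12+(1-\eta)k'(z).
\]
Since $\vartheta'^2\le C(1-\vartheta)$, we have $|\nabla\vphi^0|^2\le(1-\vartheta)(Ck^2+\frac14)+\vartheta U^2$. We choose $\max|k|$ small, so that this is less than $1$. Given $w(x)>0$, let $\rho^0$ solve $\Div(\rho^0\nabla\vphi^0)=0$ with $\rho^0=2w$ for $z\ge\frac14$. The lines $x=1$ and $x=2$ are streamlines, and $\bmm=(0,w)$ in $S\cup D$.

Given also $g(x)\in H^1(0,3)$, consider the following model problem. Find $\psi$, vanishing at $z=0$ and constant at $z=1$, such that
\begin{equation}\label{model}
\int_\Omega(a\nabla\psi+\Psi\bmm)\cdot\nabla\zeta=0\quad\text{whenever }\zeta|_{z=0}=0,\ \ \zeta|_{z=1}\in\R g .
\end{equation}
Let $\psi_0$ solve $\Div(a\nabla\psi_0+\Psi\bmm)=0$ with zero values at both ends. Let $\psi_*$ and $\xi$ solve $\Div(a\nabla\,\cdot)=0$, vanish at $z=0$, and equal $1$ and $g$, respectively, at $z=1$. All three satisfy the natural condition on the walls. The unique solution of \eqref{model} is
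\begin{equation}\label{formula}
\psi=\psi_0+s\psi_*,\qquad s=-\frac{\int_\Omega\Psi\,\bmm\cdot\nabla\xi}{\int_\Omega a\nabla\psi_*\cdot\nabla\xi},
\end{equation}
provided the denominator is not zero. Put $T^0\Psi=\bmm\cdot\nabla\psi$.

\emph{Step 2: property (P) for the model.} Take $g=0$ on $[0,2]$ and $g=1-\cos\pi x$ on $[2,3]$. Let $w$ equal constants $\mu_1,\mu_2,\mu_3$ on $(0,1)$, $(1,2)$, $(2,3)$.

First let $\mu_2\to0$. Each of $\psi_0,\psi_*,\xi$ minimizes a quadratic functional. Compare it with an $H^1$ extension of the minimizers of the separate problems in $S$ and $D$. This shows that it converges to those minimizers in $H^1(S\cup D)$, and that its gradient stays bounded in $L^2$ in the middle strip.

In the limit, $\psi_*=z$ and $\xi=0$ in $S$. In $D$ we have $a=\mu_3\operatorname{diag}(1/U,\kappa)$ with $\kappa=(1-U^2)/U$, and
\[
\psi_*=\xi_0(z),\qquad\xi=\xi_0(z)-\xi_1(z)\cos\pi x .
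\]
Here $(\kappa\xi_0')'=0$ and $(\kappa\xi_1')'=\pi^2\xi_1/U$, with $\xi_i(0)=0$ and $\xi_i(1)=1$. The denominator in \eqref{formula} tends to $\mu_3/r$, where $r=\int_0^1dz/\kappa$.

Next let $\mu_3\to0$. Then $\rho^0\to2\mu_1 1_S$, and $T^0$ tends to
\[
T^\infty\Psi=\mu_1T_S\Psi+\mu_1r\,l(\Psi)1_S,\qquad l(\Psi)=-\int_D\Psi\,\der_z\xi .
\]
The bounded operator $T_S\Psi=1_S\der_z\psi_0$ does not depend on $\eta$ or $\mu_1$.

We now estimate $l$. Write $G=\int_0^\infty e^{t\Delta}\gamma(t)\,dt$, with $\gamma=1$ or $\gamma=(4\pi t)^{-1/2}$. Heat kernel bounds show that $G$ maps $L^2(S)$ boundedly into $C(\ol D)$. Since $\xi_0'$ and $\xi_1'$ are probability densities, $l\circ G$ is bounded on $L^2(S)$ uniformly in $\eta$.

The function $e^{t\Delta}1_S$ is the product of a strictly decreasing function of $x$ and a positive function of $z$. So $\Psi_*=G1_S$ decreases strictly in $x$, and $\int_2^3\Psi_*\cos\pi x\,dx>0$ for $0<z<1$. We have
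\[
l(\Psi_*)=-\int_D\Psi_*\xi_0'+\int_D\Psi_*\xi_1'\cos\pi x .
\]
As $\eta\to0$, we have $r\to\infty$, because $\kappa\le C(\eta+z)$. The density $\xi_0'=1/(r\kappa)$ then concentrates at $z=0$, where $\Psi_*$ vanishes, so the first integral tends to $0$. On $[\frac14,1]$ we have $\xi_1''=\frac43\pi^2\xi_1$, with $\xi_1,\xi_1'\ge0$ and $\xi_1(1)=1$. Hence $\xi_1'$ has a positive lower bound on $[\frac12,1]$ independent of $\eta$. It follows that $\liminf_{\eta\to0}l(\Psi_*)>0$.

Choose $\mu_1=2/(r\,l(\Psi_*))$, which tends to $0$ with $\eta$. The operator
\[
T^\infty R_{2\mu_11_S}=T^\infty G(I+2\mu_11_SG)^{-1}
\]
has range in $L^2(S)$. On that space it differs by $o(1)$ from the uniformly bounded rank-one operator $F\mapsto2\,l(GF)1_S/l(\Psi_*)$, whose nonzero eigenvalue is $2$. So it has property (P) for small $\eta$.

Fix such an $\eta$, then a small $\mu_3$, and then a small $\mu_2$. Finally approximate $w$ boundedly almost everywhere, keeping it bounded below, and approximate $g$ in $H^1$. We obtain smooth positive $w$ and $g$, constant near $x=0$ and $x=3$, for which \eqref{model} is uniquely solvable and $R_{\rho^0}T^0$ has property (P). These are fixed from now on.

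\emph{Step 3: the exit layer.} Write $g=e^{-f}$. For small $\delta>0$ set $\Sigma=\{z>1-\delta\}$ and $\Sigma'=\{1-\delta-\delta^3<z<1-\delta\}$. Let $\chi(z)$ be smooth and nonincreasing, equal to $1$ below $\Sigma'$ and to $0$ in $\Sigma$. Define $(\rho,\vphi)=(\rho^0,\vphi^0)$ below $\Sigma'$. Continue it upward by
\[
\vphi_z=\tfrac12\chi+(1-\chi)\delta^2e^{f(x)},\qquad\Div(\rho\nabla\vphi)=0 .
\]
This is a base flow, independent of $x$ near the walls, with $\vphi\le\frac12$ on the exit.

Since $\int_0^z(1-\chi)\le2\delta(1-\chi(z))$, the slope $\varsigma=\vphi_x/\vphi_z$ and its $x$-derivatives are $O(\delta)$ in $\Sigma\cup\Sigma'$. The vertical flux $j=\rho\vphi_z$ solves $j_z+(\varsigma j)_x=0$, so $j=w+O(\delta^2)$ there, together with its $x$-derivative. Therefore $|\bmm|\le C$ and $C^{-1}\le\rho\le C\delta^{-2}$ in $\Omega$. Moreover,
\[
\rho=\delta^{-2}(gw+O(\delta^2))\text{ in }\Sigma,\qquad\beta=\delta^{-1}(gwf'+O(\delta^2))\text{ in }C^1(\Gam_L).
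\]
Put $\omega=\beta(x)(z-1+\delta)/\delta$ in $\Sigma$. Then $\omega_z=\rho(f'+O(\delta^2))$ and $|\omega|+|\omega_x|\le C\delta\rho$. By the divergence theorem,
\[
\int_{\Gam_L}\beta\psi_x\zeta=\int_\Sigma(\omega\zeta)_z\psi_x-(\omega\zeta)_x\psi_z .
\]
For $\zeta=gv$, the terms containing $\rho f'\psi_xv$ cancel, and we get
\begin{equation}\label{layer}
\int_\Sigma a\nabla\psi\cdot\nabla\zeta+\int_{\Gam_L}\beta\psi_x\zeta=\int_\Sigma\rho g\nabla\psi\cdot\nabla v+O(\delta)\int_\Sigma\rho|\nabla\psi|(|v|+|\nabla v|).
\end{equation}

Let $\psi$ solve \eqref{weak}, and put $N^2=\int_\Omega\rho|\nabla\psi|^2$. Since $\|\psi(\cdot,z)\|_{L^2}\le CN$ for each $z$, we have $\int_\Sigma\rho\psi^2\le C\delta^{-1}N^2$ and $\int_{\Sigma'}\rho\psi^2\le C\delta N^2$. Taking $\zeta=g\psi$ in \eqref{weak} and using \eqref{layer}, we obtain for small $\delta$
\begin{equation}\label{garding}
N\le C(\|\Psi\|_{L^2}+\|\psi\|_{L^2}).
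\end{equation}

Suppose that $\delta\to0$ with $N$ bounded, and that $\psi$ and $\Psi$ converge weakly in $H^1$ and $L^2$. The mean of $\psi_x$ over $1-\delta<z<1$ is $O(\delta^{1/2})$ in $L^2(0,3)$. So the limit of $\psi$ is constant at $z=1$. Take $\zeta=gv$ with $v$ smooth, zero at $z=0$ and constant near $z=1$. By \eqref{layer}, the contributions of $\Sigma$, $\Sigma'$ and $\Gam_L$ to \eqref{weak} tend to $0$. Such test functions are dense among those in \eqref{model}, so the limit solves \eqref{model}.

Uniqueness for \eqref{model}, together with \eqref{garding} and Rellich's theorem, now gives $N\le C\|\Psi\|_{L^2}$. Otherwise we could normalize $\|\psi\|_{L^2}=1$ with $\Psi\to0$ and obtain a nonzero solution of \eqref{model} with $\Psi=0$. It follows that $T\to T^0$ in the weak operator topology.

Finally, $R_\rho\to R_{\rho^0}$ in norm. Indeed, if $F_\delta\rightharpoonup F$ in $L^2$, then $R_\rho F_\delta$ is bounded in the form domain of $G^{-1}$, which is compactly embedded in $L^2$. Functions vanishing near $z=1$ are dense in that domain, and testing with them identifies the limit as $R_{\rho^0}F$. Hence $R_\rho T$ has property (P) for small $\delta$.
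\end{proof}

With $G=(-\Delta)^{-1}$, Proposition \ref{planar} and Lemma \ref{index} prove Theorem \ref{T3} for $n=2$.

\subsection{Positive background charge in three dimensions}
By \eqref{beps} and Lemma \ref{index}, the next proposition completes the proof of Theorem \ref{T3}. The idea is to confine the planar flow near a plane by a strongly concave potential.

\begin{proposition}
There are a smooth convex $\Lambda\subset\R^2$ and a base flow in $\Lambda\times(0,1)$ such that $\Delta\Phi<0$ and $K$ has property (P).
\end{proposition}
\begin{proof}
Let $(\rho_2,\vphi_2)(x,z)$ be given by Proposition \ref{planar} with $G=\frac12(-\Delta)^{-1/2}$, and let $R_2$, $T_2$ be its operators. We use coordinates $(x,y,z)$.

\emph{Step 1: construction.} Choose $U_1(z)\in(\frac12,1)$ such that $(\frac12U_1^2-\log U_1)''=-2c_0$ for a constant $c_0>0$, and put $\vphi_1=\int_0^zU_1$. Let $\tau(y)$ be smooth, even and nondecreasing in $|y|$, with $\tau=0$ for $|y|\le1$ and $\tau=1$ for $|y|\ge y_0$. Set
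\[
\vphi=(1-\tau)\vphi_2+\tau\vphi_1 .
\]
Then $u_z>0$. Taking $y_0$ large and $\tau'$ small, we also have $|\bu|<1$. On the exit $\vphi_1>\vphi_2$, so $yu_y\ge0$ there.

Let $\rho_\flat$ solve $\Div(\rho_\flat\bu)=0$ with exit values $(1-\tau)\rho_2+\tau/U_1$, and put $\Phi_\flat=\log\rho_\flat+\frac12|\bu|^2$. Let $(X,Y)$ be the exit point of the streamline through $(x,y,z)$. Then $(X,Y,z)$ are smooth coordinates. For $|y|\le1$ we have $Y=y$ and $\rho_\flat=\rho_2$. For $|y|\ge y_0$ we have $Y=y$, $\rho_\flat=1/U_1$ and $\Delta\Phi_\flat=-2c_0$.

For any function $W$, the density $\rho=e^{W(Y)}\rho_\flat$ also satisfies $\Div(\rho\bu)=0$, and
\[
\Delta\Phi=W''|\nabla Y|^2+W'\Delta Y+\Delta\Phi_\flat .
\]
Fix $\lambda\ge1$ with $\lambda|\nabla Y|^2\ge|\Delta Y|+1$. For large $A$, set $W=C_A-A\cosh\lambda Y$ on $|Y|\le y_0$, with $C_A$ chosen so that $\int_{-1}^1e^W\,dy=1$. Extend $W$ to a smooth even function, nonincreasing in $|Y|$, with $W''\le c_0$ everywhere and $W$ constant for $|Y|\ge y_1$, where $y_1\ge A$. Then $\Delta\Phi<0$ everywhere.

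Let $\Lambda\subset(0,3)\times\R$ be smooth, bounded and convex, and let it contain $(0,3)\times[-y_1,y_1]$. The flow is independent of $x$ near $x=0$ and $x=3$, and it depends only on $z$ for $|y|\ge y_1$. Hence it is a base flow. As $A\to\infty$, $e^W\to0$ uniformly outside every neighborhood of $0$. Below, constants are independent of $A$, and $o(1)$ refers to $A\to\infty$.

\emph{Step 2: the Poisson operator.} Let $\|\cdot\|_A$ be the norm of $\mathcal H=L^2(\N,e^{W(Y)}dx\,dy\,dz)$. On $\mathcal H$ we have $K=R_AT_A$, where
\[
T_A\Psi=\rho_\flat\bu\cdot\nabla\psi,\qquad R_A=(G_A^{-1}+\rho_\flat)^{-1},\qquad G_AF=(-\Delta)^{-1}(e^WF).
\]
Define an isometry $E:L^2(\Omega)\to\mathcal H$ by $EF=F(x,z)1_{|y|\le1}$. Its adjoint is $E^*F=\int_{-1}^1Fe^W\,dy$.

The quadratic form of $G_A$ is the square of the norm of $e^WF$ dual to the Dirichlet integral. By Poincar\'e's inequality in $z$, the part of $F$ in $|y|>1$ contributes $o(1)\|F\|_A$ to that norm. For $F$ supported in $|y|\le1$, the form lies between those of the box $\{|y|<y_1\}$ with Dirichlet and with Neumann conditions at $y=\pm y_1$.

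Expand in eigenfunctions of $-\Delta$ on $\Omega$, with eigenvalues $\nu^2\ge\pi^2$. For $|y|,|y'|\le1$, both Green functions of $-\der_y^2+\nu^2$ equal
\[
\frac1{2\nu}+O(|y-y'|+e^{-y_1}),
\]
uniformly in $\nu$. As $e^Wdy$ concentrates at $0$, this proves $\|G_A-EGE^*\|=o(1)$. Since $\rho_\flat E=E\rho_2$, we conclude that
\begin{equation}\label{Rconv}
\|R_A-ER_2E^*\|=o(1).
\end{equation}

\emph{Step 3: the flow operator.} On the exit, $\beta=0$ for $|y|\ge y_0$, and $W'u_y\le0$. Therefore $\Div'\beta\le Ce^W1_{|y|\le y_0}$. Take $\zeta=\psi$ in \eqref{weak}, and estimate the boundary term by integrating along streamlines, on which $W(Y)$ is constant. This gives
\[
\|\nabla\psi\|_A\le C\|\Psi\|_A+C\|\psi1_{|y|\le y_0}\|_A .
\]
On $(-y_0,y_0)$ we have $W''\le-A$, so the measure $e^WdY$ satisfies Poincar\'e's inequality with constant $1/A$ \cite{BL}. Applying this for fixed $(X,z)$, we get
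\[
\|\psi1_{|y|\le y_0}\|_A\le C\|E^*\psi\|_{L^2}+CA^{-1/2}\|\nabla\psi\|_A .
\]
Thus, for large $A$,
\begin{equation}\label{Abound}
\|\nabla\psi\|_A\le C(\|\Psi\|_A+\|E^*\psi\|_{L^2}).
\end{equation}

Let $\chi(y)$ be a cutoff supported in $(-1,1)$ and equal to $1$ near $0$. Test \eqref{weak} with $\chi(y)\zeta(x,z)$. We find that $E^*(\chi\psi)$ solves the planar problem \eqref{weak} with datum $E^*(\chi\Psi)$ and the additional term $\int_\Omega\rho_2E^*(\chi'\psi_y)\zeta$. For $F\in\mathcal H$, both $E^*(\chi'F)$ and $E^*((1-\chi)F)$ are $o(1)\|F\|_A$ in $L^2(\Omega)$. Hence, if $\psi_2$ is the planar solution with datum $E^*\Psi$,
\[
\|E^*\psi-\psi_2\|_{H^1(\Omega)}\le o(1)(\|\nabla\psi\|_A+\|\Psi\|_A).
\]
Together with \eqref{Abound}, this gives $\|T_A\|\le C$ and $\|E^*T_A-T_2E^*\|=o(1)$. By \eqref{Rconv},
\[
\|K-ER_2T_2E^*\|=o(1).
\]
The operator $ER_2T_2E^*$ is the direct sum of the fixed operator $R_2T_2$ and zero. Therefore $K$ has property (P) for large $A$.
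\end{proof}

\end{document}
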